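\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\tr{\mathrm{tr}\,}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\sech{\mathrm{sech}\,}
\def\diag{\mathrm{diag}\,}
\def\p{\mathbf{p}}
\def\G{\mathcal{G}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf ADIABATIC $N$-SOLITON INTERACTIONS\\ AND THE FULL KOSTANT--TODA CHAIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
The complex Toda chain (CTC) is the standard model for trains of nearly equal, well separated solitons of nonlinear Schr\"odinger (NLS) type equations. Its derivations for general $N$ are formal, and it gives no interaction between orthogonally polarized neighbours. We prove, with explicit error bounds, that for any $N$, any polynomial dispersion law and any number of components the train follows the complex full Kostant--Toda chain. In the free asymptotic regime the estimates hold for all $t\ge0$. The CTC is the tridiagonal case. If every $m$ consecutive polarizations are orthogonal, solitons at distance $r$ interact in groups of $m+1$, on the time scale $e^{mr/(m+1)}$.

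\bigskip
{\bf 1. Introduction.}

Pulse trains in optical fibers are modelled by the NLS equation, by its vector version (the Manakov model \cite{Man}) and by their higher analogues. For $u(x,t)\in\mathbb C^P$ these multicomponent NLS (MNLS) equations are the compatibility conditions of
\begin{equation}\label{lax}
\psi_x=\Big(\frac\kappa2J+q\Big)\psi,\quad \psi_t=V\psi,\qquad
J=\begin{pmatrix}1&0\\0&-1_P\end{pmatrix},\quad
q=q(u)=\begin{pmatrix}0&u^\dag\\-u&0\end{pmatrix}.
\end{equation}
Here $\kappa=-2i\lambda$, the dispersion law $f(\lambda)$ is a real polynomial, and we put $F(\kappa)=2if(\lambda)$. The matrix $V-F(\kappa)J/2$ is a polynomial in $\kappa$ whose coefficients are differential polynomials in $u,u^\dag$ without constant term. For $f=\lambda^2$ one gets $iu_t+\frac12u_{xx}+|u|^2u=0$. All these flows conserve the $L^2(\mathbb R)$ norm $\|u\|$. We consider solutions in the Schwartz class, on their interval of existence.

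The perturbative method of Karpman and Solov'ev \cite{KS} led to the CTC for scalar trains \cite{GKUE}. Gerdjikov \cite{G}, see also \cite{GU}, extended the model to the higher NLS equations and began the study of the vector case, leaving the dynamics of the polarizations open. Later the CTC was derived for the modified NLS equation \cite{GDY}, and a generalized CTC was obtained for the Manakov model \cite{GDM,GT}. In solving the latter, the scalar products of neighbouring polarizations are frozen at their initial values, so orthogonal neighbours do not interact \cite{GT}. On the other hand, simulations of polarization-multiplexed trains show that several solitons interact more strongly than two \cite{ZLK}. These derivations of the CTC come without error estimates.

On the rigorous side, Holmer and Lin \cite{HL} treated two equal scalar solitons with equal or opposite phases. Jendrej and Lawrie \cite{JL} justified a real Toda system for clusters of kinks. Koch and Tataru \cite{KT} proved that scalar multisolitons are stable, uniformly as the eigenvalues merge. Stability of vector multisolitons is studied in \cite{LS}. We know of no proof of the CTC approximation for general $N$, even for the scalar NLS equation.

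In Section 2 we state a theorem which contains such a justification and also covers the polarizations for which the CTC degenerates. It is proved in Sections 3--5. Sections 6 and 7 apply it to scalar and vector trains.

\medskip
{\bf 2. $N$-soliton trains and the Kostant--Toda chain.}

Scaling and a frequency shift preserve our class of equations, so we take the reference eigenvalue to be $\lambda_0=i/2$, i.e. $\kappa=1$. In a moving frame with rotating phase, $f$ changes by a real linear function, and we may assume $F(1)=0$. Put
$$\chi=F'(1).$$
For the NLS and Manakov equations $\chi=-i$. A train with parameters $\p=(a_k,\xi_k,n_k)_{k=1}^N$ is
\begin{equation}\label{train}
u_\p(x)=\sum_{k=1}^N\frac{\alpha_k\,e^{-i(x-\xi_k)\im a_k}}{\cosh\alpha_k(x-\xi_k)}\,n_k,\qquad \alpha_k=\re a_k .
\end{equation}
The unit vectors $n_k\in\mathbb C^P$ include the phases. In the notation of \cite{G}, $a_k=2\nu_k-2i\mu_k$. For the initial train we assume
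\begin{equation}\label{sep}
\xi_{k+1}-\xi_k\ge r\ge1,\qquad |\xi_k|\le Kr,\qquad \epsilon=e^{-r}.
\end{equation}

Let $\delta>0$ be a small scale, to be chosen according to the train, and let $\tau=\delta t$. To $\p$ we attach the $N\times N$ matrix $M[\p]$ with entries
\begin{equation}\label{Mp}
M_{k,k+1}=1,\qquad M_{kk}=\frac{a_k-1}{\delta},\qquad
M_{jk}=\Big(\frac2\delta\Big)^{j-k+1}e^{\xi_k-\xi_j}\,n_j^\dag n_k\quad(j>k),
\end{equation}
and zeros above the first superdiagonal. We write $X_<$, $X_d$, $X_>$ for the strictly lower, diagonal and strictly upper parts of a matrix, and $|X|$ for its norm. The full Kostant--Toda chain \cite{EFS} is the following equation for matrices with the same strictly upper part as (\ref{Mp}):
\begin{equation}\label{KT}
\frac{dM}{d\tau}=\chi\,[M,M_<].
\end{equation}
In components, with entries out of range set to zero,
\begin{equation}\label{KTc}
\frac{dM_{jk}}{d\tau}=\chi\big((M_{jj}-M_{kk})M_{jk}+M_{j+1,k}-M_{j,k-1}\big),\qquad j\ge k .
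\end{equation}
Define $Q_k$ by $dQ_k/d\tau=\chi M_{kk}$ and $Q_k(0)=-\xi_k$.

The chain is solved by the Gauss factorization $e^{\chi\tau M(0)}=X_-X_+$, with $X_-$ lower unipotent and $X_+$ upper triangular. Differentiation shows that $M=X_-^{-1}M(0)X_-$ solves (\ref{KT}) and that
\begin{equation}\label{minor}
e^{Q_k(\tau)-Q_k(0)}=\Delta_k(\tau)/\Delta_{k-1}(\tau),
\end{equation}
where $\Delta_k$ is the $k$-th leading principal minor of $e^{\chi\tau M(0)}$ and $\Delta_0=1$.

We call a solution {\it free} if it exists for all $\tau\ge0$ and tends to an upper triangular matrix $M_\infty$ whose diagonal entries satisfy $\re\chi\zeta_1>\dots>\re\chi\zeta_N$.

\medskip
{\bf Theorem.} {\it Let $M(\tau)$ be a solution of (\ref{KT}) on $\mathcal I=[0,T]$, or a free solution on $\mathcal I=[0,\infty)$. There are $C,\omega_0>0$ with the following property. Let $u$ solve the MNLS equation, let $\p$ satisfy (\ref{sep}), and put
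$$\eta=\|u(0)-u_\p\|+\epsilon r,\qquad \omega=|M[\p]-M(0)|+\eta/\delta+\delta r .$$
Suppose $\omega\le\omega_0$. Then for every $t$ with $\tau=\delta t\in\mathcal I$ there are parameters $\p(t)$ such that
\begin{gather}
\|u(t)-u_{\p(t)}\|\le C\eta,\qquad |M[\p(t)]-M(\tau)|\le C\omega,\label{T1}\\
|\xi_k(t)+\re Q_k(\tau)|+|n_k(t)-e^{-i\im Q_k(\tau)}n_k|\le C\omega(1+\tau).\label{T2}
\end{gather}
The spectral problem (\ref{lax}) has exactly $N$ eigenvalues in $|\kappa-1|<1/4$, counted with multiplicity. They are the eigenvalues of $1+\delta\widetilde M$ for a matrix $\widetilde M$ with $|\widetilde M-M(0)|\le C\omega$.

The constants depend only on $N,P,F,K,\mathcal I$ and $M(\cdot)$. For bounded $\mathcal I$ they depend on $M(\cdot)$ only through a bound for $\max|M(\tau)|$.}

\medskip
The eigenvalues need not be simple, and the polarizations enter the hypotheses only through $M[\p]$. The proof has three parts. We replace $u$ by an exact $N$-soliton solution. We show that its parameters obey an exact flow of Toda type. Then we pass to the limit in this flow.

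\medskip
{\bf 3. Separation of the radiation.}

This section extends the $L^2$ case of the stability theorem of \cite{KT} to vector solitons. The strategy is taken from there: remove the solitons, and bound the remainder by a trace formula. We use the matrix form of the dressing transformation due to Sakhnovich \cite{Sa}.

Let $A$ be an $N\times N$ matrix with spectrum in one of the half-planes $\pm\re\kappa>0$. For a matrix $X$ with $N$ columns, let $\G(X)$ solve $A^\dag\G+\G A=X^\dag X$, that is,
$$\G(X)=\pm\int_0^\infty e^{\mp yA^\dag}X^\dag Xe^{\mp yA}\,dy .$$
This matrix is invertible exactly when $\ker X$ contains no nonzero $A$-invariant subspace. We then call $X$ {\it regular} and put $\Pi(X)=X\G(X)^{-1}X^\dag$. We have $\tr\Pi=2\re\tr A$, and $\Pi$ is invariant under changes of basis $(A,X)\to(Z^{-1}AZ,XZ)$. For $\Theta(\kappa)$ analytic near the spectrum of $A$ put
$$\Theta\circ X=\frac1{2\pi i}\oint\Theta(\kappa)X(\kappa-A)^{-1}d\kappa .$$
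Then $(\Theta_1\Theta_2)\circ X=\Theta_1\circ(\Theta_2\circ X)$. By $(b;c)$ we mean the row $b$ placed above the $P\times N$ matrix $c$. Let $\mathcal D$ be the disc $|\kappa-1|\le1/4$.

Uniformity of the constants comes from the following fact.

\smallskip
(B) {\it If the spectrum of $A$ lies in $\mathcal D$ and $\G(X)=1$, then $|X|$ and $|A|$ are bounded in terms of $N$.}

\smallskip\noindent
Indeed, $\tr X^\dag X=2\re\tr A$, and in a Schur basis the entries of $A$ above the diagonal are those of $X^\dag X$. By compactness we also get uniform bounds for $e^{y/2}e^{-yA}$ with $y\ge0$, for the inverse of $\G\mapsto A^\dag\G+\G A$, and for the resolvent of $A$ at a fixed distance from its spectrum.

\medskip
{\bf Lemma 1.} {\it Let $\Phi(x)$ be a regular $(1+P)\times N$ solution of
\begin{equation}\label{Phi}
\Phi_x=\tfrac12J\Phi A+q(w)\Phi .
\end{equation}
Put $S=\G(\Phi)$, $\Pi=\Pi(\Phi)$, $\tilde\Phi=\Phi S^{-1}$ and $\tilde w=w+\Pi_{21}$. Then $\tilde\Phi$ is a regular solution of (\ref{Phi}) with $(w,A)$ replaced by $(\tilde w,-A^\dag)$. Repeating the transformation returns $w$ and $-\Phi$. Moreover,
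\begin{equation}\label{mass}
|\tilde w|^2-|w|^2=\partial_x\Pi_{11}.
\end{equation}
The matrix $\mathcal T=1-\tilde\Phi(\kappa+A^\dag)^{-1}\Phi^\dag$, with inverse $1+\Phi(\kappa-A)^{-1}\tilde\Phi^\dag$, maps solutions of the spectral problem for $w$ to those for $\tilde w$.}

\smallskip
{\it Proof.} Differentiating the equation for $S$ gives $S_x=\frac12\Phi^\dag J\Phi$. Also $AS^{-1}+S^{-1}A^\dag=\tilde\Phi^\dag\tilde\Phi$, so $\G(\tilde\Phi)=-S^{-1}$ with respect to $-A^\dag$. With $q=q(w)$ and $\tilde q=q+\frac12[J,\Pi]=q(\tilde w)$, these identities give
\begin{gather*}
\tilde\Phi_x=-\tfrac12J\tilde\Phi A^\dag+\tilde q\tilde\Phi,\qquad
\Pi_x=-\tfrac12[J,\tilde\Phi A^\dag\Phi^\dag]+\tilde q\Pi-\Pi q,\\
\mathcal T_x=\tfrac\kappa2[J,\mathcal T]+\tilde q\mathcal T-\mathcal Tq .
\end{gather*}
The $(1,1)$ entry of the second formula is (\ref{mass}). The inverse of $\mathcal T$ is checked using $\Phi^\dag\Phi=(\kappa+A^\dag)S-S(\kappa-A)$. \qed

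By {\it data} we mean a triple $(A,b,c)$, up to a change of basis, with $b$ and $c$ regular and the spectrum of $A$ in $\re\kappa>0$. Dressing $w=0$ gives the $N$-soliton solution
\begin{equation}\label{U}
U(x,t)=\Pi_{21}\big(be^{xA+tF(A)};c\big),\qquad \|U\|^2=2\re\tr A .
\end{equation}
The value of the norm follows from (\ref{mass}).

\medskip
{\bf Lemma 2.} {\it Let $\|w\|$ be small. For $|\re\kappa|>1/3$ the equation $\Theta_x=\frac\kappa2[J,\Theta]+q(w)\Theta$ has a solution, analytic in $\kappa$, with $\Theta_{11}(+\infty)=1$ and $\Theta_{22}(-\infty)=1$. Its block diagonal and off-diagonal parts satisfy
$$|\Theta^{\rm d}-1|\le C\|w\|^2,\qquad |\Theta^{\rm o}|\le Ce^{-|x|/3}*|w| .$$
If the spectrum of $A$ lies in $\pm\mathcal D$, every solution of (\ref{Phi}) has the form $\Theta\circ(be^{xA/2};ce^{-xA/2})$ with constant $b,c$.}

\smallskip
{\it Proof.} The equations are $\Theta_{21}'=-\kappa\Theta_{21}-w\Theta_{11}$, $\Theta_{12}'=\kappa\Theta_{12}+w^\dag\Theta_{22}$, $\Theta_{11}'=w^\dag\Theta_{21}$ and $\Theta_{22}'=-w\Theta_{12}$. The bounded solutions of the first two are convolutions with one-sided exponentials. Inserting them into the last two gives integral equations in $L^\infty$. By Young's inequality the operators have norm $O(\|w\|^2)$, so the Neumann series converge. Finally, $\Theta$ is uniformly close to $1$, and $\Theta^{-1}\circ\Phi$ solves (\ref{Phi}) with $w=0$. \qed

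{\bf Proposition.} {\it There are $\eta_0,C>0$, depending only on $N$ and $P$, with the following property. Let $U_0(x)$ have data $(A_0,b_0,c_0)$ with spectrum in $|\kappa-1|\le1/8$. To each Schwartz function $u^0$ with $\|u^0-U_0\|\le\eta_0$ there correspond data $(A,b,c)$ such that a solution with $u(0)=u^0$ satisfies
$$\|u(t)-U(t)\|\le C\|u^0-U_0\|\qquad\hbox{for all } t .$$
The eigenvalues of (\ref{lax}) in $\mathcal D$ are those of $A$. Along the segment from $U_0$ to $u^0$ the data vary continuously, starting from $(A_0,b_0,c_0)$.}

\smallskip
{\it Proof.} a) {\it The spectrum.} Write the spectral problem as $L\psi=\kappa\psi$, where $L=2J(\partial_x-q)$. Since $L^\dag=-JLJ$, the spectrum is symmetric under $\kappa\to-\bar\kappa$.

For $U_0$ the kernel of $(L-\kappa)^{-1}$ is $\frac12\mathcal T(x)\Gamma(x-y)\mathcal T(y)^{-1}J$, where $\Gamma$ is the decaying Green function of $\partial_x-\kappa J/2$. By (B), $\mathcal T^{\pm1}$ are uniformly bounded on the circle $|\kappa+1|=1/4$. So on this circle the resolvent is uniformly bounded from $L^2$ to $L^2\cap L^\infty$. By a Neumann series this persists for all perturbations of $q$, complex ones included, in an $L^2$ ball of fixed radius. The Riesz projection $\mathcal P$ of the circle is analytic in this ball. Its rank $N'$ is constant, and it is finite because $q$ is relatively compact \cite{Kato}.

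b) {\it Removal of the solitons.} Let the columns of $\Psi$ be a basis of the range of $\mathcal P$ for $u^0$, so that $L\Psi=\Psi B$. Then $\Psi$ solves (\ref{Phi}) with $(u^0,B)$. If $\Psi$ vanishes on a $B$-invariant subspace at one point, it does so everywhere. Hence $\Psi(x)$ is regular.

Apply Lemma 2 to $u^0$ cut off to a half-line far to the right, and then far to the left. Since $\Psi$ is bounded, the growing exponentials are absent, and
\begin{equation}\label{asym}
\Psi e^{-xB/2}\to(\tilde b;0)\quad(x\to+\infty),\qquad \Psi e^{xB/2}\to(0;\tilde c)\quad(x\to-\infty).
\end{equation}
If $\tilde b$ or $\tilde c$ vanished on an invariant subspace, so would $\Psi$ on a half-line. Thus both are regular. This construction is continuous along the segment.

Extend $\Psi$ in time by $\Psi_t=V\circ\Psi$. By the compatibility of (\ref{lax}), $\Psi(t)$ solves (\ref{Phi}) with $(u(t),B)$, and it stays regular. Since $V\to FJ/2$ as $|x|\to\infty$, (\ref{asym}) persists with $\tilde be^{tF(B)/2}$ and $\tilde ce^{-tF(B)/2}$.

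Now apply Lemma 1 to $\Psi(t)$. We obtain a potential $w(t)$ and a solution $\Phi$ of (\ref{Phi}) with $A=-B^\dag$, such that $u=w+\Pi_{21}(\Phi)$. Put $b=\tilde b\,\G(\tilde b)^{-1}$ and $c=\tilde c\,\G(\tilde c)^{-1}$, with $\G$ taken with respect to $B$. These are regular for $A$. Since $F(B)^\dag=-F(A)$,
\begin{equation}\label{asym2}
\Phi e^{-xA/2}\to(be^{tF(A)/2};0),\qquad \Phi e^{xA/2}\to(0;ce^{-tF(A)/2})
\end{equation}
as $x\to+\infty$ and $x\to-\infty$ respectively. Integrating (\ref{mass}) gives
\begin{equation}\label{trace}
\|w(t)\|^2=\|u^0\|^2-2\re\tr A .
\end{equation}

c) {\it The remainder is small.} For $U_0$, the columns of $\tilde\Phi$ from Lemma 1 decay exponentially. They are independent, because the vectors annihilated by $\tilde\Phi(x)$ for all $x$ form an invariant subspace. So $N'\ge N$. If $N'>N$, the extra eigenvalues would make (\ref{trace}) negative, by (\ref{U}). Hence $N'=N$, and for $U_0$ step b) returns $w=0$ and the original data.

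Consider the potentials $U_0+s(u^0-U_0)/\|u^0-U_0\|$. The function $\tr B=\tr L\mathcal P$ is analytic and bounded in a complex disc of fixed radius in $s$. By Cauchy's estimates, the right side of (\ref{trace}) has a uniformly bounded second derivative for small real $s$. It is nonnegative for both signs of $s$ and vanishes at $s=0$. Therefore
$$\|w(t)\|\le C\|u^0-U_0\| .$$

d) {\it Comparison.} Fix $t$ and let $b_x=be^{xA+tF(A)}$, $X=(b_x;c)$. Lemma 2 for $w(t)$ and (\ref{asym2}) give $\Phi=(\Theta\circ X)e^{-(xA+tF(A))/2}$. Hence
$$u-U=w+\Pi_{21}(\Theta\circ X)-\Pi_{21}(X).$$
At each $x$ choose a basis in which $\G(b_x)=s_+^2$ and $\G(c)=s_-^2$, with $s_\pm$ positive diagonal and $s_+^2+s_-^2=1$. By (B), replacing $\Theta$ by $\Theta^{\rm d}$ changes $\Pi$ by at most $Ce^{-|x|/3}*|w|$. This is $O(\|w\|)$ in $L^2$.

Let $\nu=\|w\|^2$. Applying (B) separately to $\hat b=b_xs_+^{-1}$ and $\hat c=cs_-^{-1}$, we find
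$$\Pi_{21}(\Theta^{\rm d}\circ X)=(\hat c+O(\nu))\,s_-\big(1+s_+O(\nu)s_++s_-O(\nu)s_-\big)^{-1}s_+\,(\hat b+O(\nu))^\dag .$$
Expand the inverse. Every term begins with $s_-$ and ends with $s_+$, so it contains the factor $s_-s_+$. Thus the expression differs from $\Pi_{21}(X)$ by at most $C\nu|s_-s_+|$.

Let $\sigma_k(x)$ be the ordered eigenvalues of $\G(c)^{-1}\G(b_x)$. Then $|s_-s_+|^2=\max_k\sigma_k/(1+\sigma_k)^2$. By (B), $\G(b_{x-y})\le Ce^{-y}\G(b_x)$ for $y\ge0$, so $\sigma_k(x-y)\le Ce^{-y}\sigma_k(x)$. Hence $\sigma_k(x_k)=1$ at some point $x_k$, and $\sigma_k/(1+\sigma_k)^2\le Ce^{-|x-x_k|}$. So $|s_-s_+|$ is uniformly bounded in $L^2$, and $\|u-U\|\le C\|w\|$. \qed

{\bf 4. An exact dynamical system for the soliton parameters.}

Given data, choose a basis with $\G(c)=1$, i.e. $A+A^\dag=c^\dag c$. There is then a unique unitary change of basis which makes the matrix $\mathcal K$ with rows $b,bA,\dots,bA^{N-1}$ lower triangular with positive diagonal. In this {\it normal form} $A_{jk}=0$ for $k>j+1$, and there are real $z_k$ with
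\begin{equation}\label{nf}
\begin{gathered}
b=\sqrt2\,e^{z_1}e_1^T,\qquad A_{k,k+1}=\beta_k=2e^{z_{k+1}-z_k},\\
|c_k|^2=2\re A_{kk},\qquad A_{jk}=c_j^\dag c_k-A_{kj}\quad(j>k).
\end{gathered}
\end{equation}
Here $c_k$ are the columns of $c$. Conversely, (\ref{nf}) defines data whenever the spectrum of $A$ lies in $\re\kappa>0$.

Bring $(A,be^{xA+tF(A)},c)$ to normal form at every $(x,t)$. Let a prime denote $\partial_x$ with $\varphi=A$, or $\partial_t$ with $\varphi=F(A)$. Then
\begin{equation}\label{flow}
A'=[A,\Omega],\quad c'=c\,\Omega,\quad z_k'=\re\varphi_{kk},\qquad \Omega=-\varphi_>+(\varphi_>)^\dag-i\,\im\varphi_d .
\end{equation}
Indeed, let $O$ be the unitary change of basis and $\Omega=O^\dag O'$. The matrix $\mathcal K^{-1}\mathcal K'=\varphi+\Omega$ is lower triangular with real diagonal, which determines the anti-Hermitian $\Omega$. Its diagonal gives $z_k'$, since $\mathcal K_{kk}=2^{k-1/2}e^{z_k}$. This is the relation between QR factorization and Toda flows found by Symes \cite{Sy}.

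Put
$$E=\diag\big((2/\delta)^ke^{z_k}\big),\qquad \widetilde M=\delta^{-1}E(A-1)E^{-1},\qquad \rho_k=\beta_k/\delta .$$
Then $E_{k+1}/E_k=\rho_k$ and $\widetilde M_{k,k+1}=1$. The matrix $G=\delta^{-1}F(1+\delta\widetilde M)$ commutes with $\widetilde M$. So conjugating the time flow (\ref{flow}) by $E$ gives
\begin{equation}\label{exact}
\frac{d\widetilde M}{d\tau}=[\widetilde M,G_<+Y],\qquad \frac{dz_k}{d\tau}=\re G_{kk},
\end{equation}
where $Y$ is strictly lower triangular with $Y_{jk}=(\rho_k\cdots\rho_{j-1})^2\,\overline{G_{kj}}$. No approximation has been made so far. The next lemma shows that $A_{kk}$, $-z_k$ and $c_k/|c_k|$ are close to the parameters of a train.

\medskip
{\bf Lemma 3.} {\it Fix $K_1\ge1$ and $\gamma>0$, and let $\delta r+\epsilon r/\delta$ be small enough. Let $\tau\ge0$, and suppose that the normal form of the data of $U(x)$ at $x=0$ satisfies
\begin{equation}\label{hyp}
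|A_{kk}-1|\le K_1\delta,\qquad \beta_k\le K_1\epsilon e^{-\gamma\tau},\qquad |z_k|\le K_1(r+\tau).
\end{equation}
Then there are parameters $\hat\p$ and real $\vartheta_k$, continuous in the data, such that $\|U-u_{\hat\p}\|\le C\epsilon$ and
\begin{equation}\label{read}
|\hat a_k-A_{kk}|+\Big|\hat n_k-e^{i\vartheta_k}\frac{c_k}{|c_k|}\Big|\le C\epsilon r,\qquad
|\hat\xi_k+z_k|+|\vartheta_k|\le C\delta(r+\tau).
\end{equation}
Neither $C$ nor the smallness condition depends on $\tau$.}

\smallskip
{\it Proof.} a) {\it The flow in $x$.} Let $|x|\le\ell=(K_1+3)(r+\tau)$ and $\beta=\max\beta_k$. As long as all $|A_{kk}-1|\le2K_1\delta$, (\ref{flow}) gives $|\partial_x\ln\beta_k|\le4K_1\delta$, hence $\beta\le C\epsilon e^{-\gamma\tau/2}$. It also gives
\begin{equation}\label{xflow}
\partial_xA_{kk}=O(\beta),\qquad \partial_xc_k=-i(\im A_{kk})c_k+O(\beta),\qquad \partial_xz_k=\re A_{kk}.
\end{equation}
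Since $\beta\ell\le C\epsilon r\ll\delta$, these bounds persist on the whole interval.

b) {\it A pointwise formula.} Let $D=\diag(e^{z_k})$. Then $DAD^{-1}=\hat A+O(\epsilon)$, where $\hat A$ is bidiagonal with diagonal $A_{kk}$ and superdiagonal $2$. Also $bD^{-1}=\sqrt2e_1^T$. Let $R$ be upper triangular with positive diagonal, such that $R^\dag R=\G(\sqrt2e_1^T)$ with respect to $\hat A$. Put $v=\sqrt2e_1^TR^{-1}$. Both $R$ and $v$ are smooth functions of the $A_{kk}$. The diagonal of the identity $R\hat AR^{-1}+(R\hat AR^{-1})^\dag=v^\dag v$ gives $|v_k|^2=2\re A_{kk}$.

If all $A_{kk}=1$, then $R^\dag R$ is the Gram matrix of the functions $(-s)^{k-1}/(k-1)!$ in $L^2(\mathbb R_+,e^{-s}ds)$. Their orthonormalization gives the Laguerre polynomials, which have the same leading terms and equal $1$ at $s=0$. In general, therefore, $R_{kk}=1+O(\delta)$ and $v_k=\sqrt2+O(\delta)$.

Put $y_k=z_k+\ln R_{kk}$ and $H=\diag(e^{y_k})$. We have $\G(b)=DR_1^\dag R_1D$ with $R_1=R+O(\epsilon)$ upper triangular. Since $e^{z_{k+1}-z_k}=O(\epsilon)$, we can write $R_1D=HW$ with $W=1+O(\epsilon)$. Then $b=(v+O(\epsilon))HW$, and
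$$U=c\,(1+W^\dag H^2W)^{-1}b^\dag=cW^{-1}\big(1+H^2+O(\epsilon)\big)^{-1}H\,(v+O(\epsilon))^\dag .$$
The inverse in the last expression equals $(1+O(\epsilon))(1+H^2)^{-1}$. Hence
\begin{equation}\label{point}
U=\sum_k\Big(\tfrac12c_k\bar v_k+O(\epsilon)\Big)\sech y_k,\qquad |x|\le\ell .
\end{equation}

c) {\it The parameters.} Since $\partial_xy_k=\re A_{kk}+O(\epsilon)$, the function $y_k$ has a unique zero $\hat\xi_k=-z_k(0)+O(\delta(r+\tau))$ in the interval. At this point put
$$\hat a_k=A_{kk},\qquad \hat\alpha_k\hat n_k=\tfrac12c_k\bar v_k,\qquad \vartheta_k=-\arg v_k-\int_0^{\hat\xi_k}\im A_{kk}\,dx .$$
Then $|\hat n_k|=1$, and (\ref{read}) follows from (\ref{xflow}). With $s=x-\hat\xi_k$, (\ref{xflow}) also shows that $y_k=\hat\alpha_ks$ and $\frac12c_k\bar v_k=\hat\alpha_k\hat n_ke^{-is\im\hat a_k}$, up to errors $O(\epsilon(1+s^2))$. As $y_k/s\ge1/2$, (\ref{point}) equals $u_{\hat\p}+O(\epsilon)$ in $L^2(-\ell,\ell)$.

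Outside this interval $u_{\hat\p}$ is $O(\epsilon)$ in $L^2$. So is $U$, because (\ref{mass}) gives
\begin{gather*}
\int_{-\infty}^{-\ell}|U|^2dx=\Pi_{11}(-\ell)\le2e^{2z_1(-\ell)}\le C\epsilon^2,\\
\int_\ell^\infty|U|^2dx=\tr\Pi_{22}(\ell)\le C\max_ke^{-2y_k(\ell)}\le C\epsilon^2 .
\end{gather*}
This proves the lemma. \qed

We shall also need to compare $\widetilde M$ with (\ref{Mp}). Suppose that (\ref{hyp}) holds, and that some parameters $\hat\p$ satisfy (\ref{read}) with the weaker right sides $C\eta$ and $C\omega(1+\tau)$. For $j>k$ we have $\widetilde M_{jk}=\delta^{-1}\rho_k\cdots\rho_{j-1}(c_j^\dag c_k+O(\epsilon))$, and $\rho_k\le e^{-\gamma\tau}$. Therefore
\begin{equation}\label{comp}
\widetilde M_{kk}=M[\hat\p]_{kk}+O(\omega),\qquad
\widetilde M_{jk}=e^{O(\omega(1+\tau))}M[\hat\p]_{jk}+O(\omega e^{-\gamma\tau}).
\end{equation}

\medskip
{\bf 5. The adiabatic limit.}

We now prove the Theorem. All normal forms below are taken at $x=0$. Note that $a_k=1+O(\delta)$, because $M[\p]$ is bounded.

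a) {\it An $N$-soliton potential near the train.} For $(s_k,\theta_k)\in[-1,1]^{2N}$ define a normal form by
$$A_{kk}=a_k,\qquad z_k=s_k-\xi_k,\qquad c_k=\sqrt{2\alpha_k}\,e^{-i\theta_k}n_k .$$
Its spectrum lies in $|\kappa-1|\le1/8$, since $A$ is similar to $\hat A+O(\epsilon)$. By Lemma 3 with $\tau=0$, the map $(s_k,\theta_k)\mapsto(\hat\xi_k+z_k,\vartheta_k)$ is continuous and has values of size $O(\delta r)$. By Brouwer's theorem it has a fixed point. There $\hat\xi_k=\xi_k$, $\hat a_k=a_k+O(\epsilon r)$ and $\hat n_k=n_k+O(\epsilon r)$. The corresponding potential $U_0$ satisfies $\|U_0-u_\p\|\le C\epsilon r$, so $\|u(0)-U_0\|\le C\eta$.

b) {\it The data of $u(0)$.} Apply the Proposition along the segment from $U_0$ to $u(0)$. This gives a continuous family of normal forms whose potentials lie within $C\eta$ of $u_\p$. As long as
\begin{equation}\label{boot}
|z_k+\xi_k|\le1,\qquad |A_{kk}-a_k|\le\delta,
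\end{equation}
Lemma 3 gives $\hat\p$ with $\|u_{\hat\p}-u_\p\|\le C\eta$ and $|\hat\xi_k-\xi_k|\le2$.

On $|x-\xi_k|\le1$ all terms of both trains except the $k$-th are $O(\epsilon)$. The map from the parameters of one soliton to its restriction to this interval is an injective immersion into $L^2$. Indeed, the modulus determines $\alpha$ and $\xi$, the phase gradient determines $\im a$, and then $n$ is determined; the same holds for first variations. So its inverse is Lipschitz on compact sets of parameters, and $|\hat\p-\p|\le C\eta$.

By (\ref{read}), the left sides of (\ref{boot}) are then at most $C\omega$ and $C\omega\delta$. Thus (\ref{boot}) holds on the whole segment. At its end, (\ref{comp}) applies to $\p$ itself, and
\begin{equation}\label{init}
|\widetilde M(0)-M(0)|+|z_k+\xi_k|+|c_k-\sqrt2n_k|\le C\omega,\qquad \beta_k\le C\epsilon .
\end{equation}
This proves the statement about the eigenvalues. By the Proposition, $\|u(t)-U(t)\|\le C\eta$ for all $t$.

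c) {\it Evolution of $\widetilde M$.} Let $\rho=\max\rho_k$, so that $\rho(0)\le C\omega$. Suppose that $\widetilde M$ is bounded and $\rho\le1$. Then $G=\chi\widetilde M+O(\delta)$. Also $G_<=\chi\widetilde M_<+O(\delta|\widetilde M_<|)$, since a polynomial in an upper triangular matrix is upper triangular. So (\ref{exact}) gives
\begin{equation}\label{pert}
\begin{gathered}
\frac{d\widetilde M}{d\tau}=\chi[\widetilde M,\widetilde M_<]+O(\delta|\widetilde M_<|+\rho^2),\\
\frac{d\ln\rho_k}{d\tau}=\re\chi(\widetilde M_{k+1,k+1}-\widetilde M_{kk})+O(\delta).
\end{gathered}
\end{equation}
We claim that on $\mathcal I$, for some $\gamma>0$,
\begin{equation}\label{claim}
|\widetilde M-M|\le C\omega,\qquad |\widetilde M_<|\le Ce^{-\gamma\tau},\qquad \beta_k\le C\epsilon e^{-\gamma\tau}.
\end{equation}
On a bounded interval this follows from (\ref{init}), (\ref{pert}) and Gronwall's inequality, with $\gamma=1$.

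In the free case consider the map $X\mapsto\chi[M_\infty,X]_<$ on strictly lower triangular matrices. It is triangular with respect to the grading by subdiagonals, with eigenvalues $\chi(\zeta_j-\zeta_k)$, $j>k$. Choose $\gamma>0$ so that their real parts are less than $-3\gamma$. Start at a time $T_1$. While $\widetilde M$ stays in a small fixed neighbourhood of $M_\infty$, (\ref{pert}) and Duhamel's formula give
$$\rho(\tau)\le\rho(T_1)e^{-\gamma(\tau-T_1)},\qquad
|\widetilde M_<|+\Big|\frac{d\widetilde M}{d\tau}\Big|\le C\big(|\widetilde M_<(T_1)|+\rho(T_1)\big)e^{-\gamma(\tau-T_1)},$$
with $C$ independent of $T_1$. Choose $T_1$ large and then $\omega_0$ small, using the result on $[0,T_1]$. Integrating the bound for $d\widetilde M/d\tau$ shows that $\widetilde M$ never leaves the neighbourhood. The same argument gives $M-M_\infty=O(e^{-\gamma\tau})$. Hence $Z=\widetilde M-M$ satisfies
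$$dZ/d\tau=\chi[M_\infty,Z_<]+O\big(e^{-\gamma\tau}(|Z|+\omega)\big).$$
The linear part generates a bounded semigroup, because under it $Z_<$ decays exponentially. Gronwall's inequality now proves (\ref{claim}).

d) {\it Return to the train.} By (\ref{flow}), $dc_k/d\tau=-i(\im G_{kk})c_k+O(\rho)$. By (\ref{claim}), $G_{kk}=dQ_k/d\tau+O(\omega)$. Together with (\ref{init}) this gives
$$|z_k-\re Q_k|+|c_k-\sqrt2e^{-i\im Q_k}n_k|\le C\omega(1+\tau).$$
So (\ref{hyp}) holds on $\mathcal I$. Let $\p(t)$ be the parameters which Lemma 3 assigns to $U(t)$. The first bound in (\ref{T1}) and the bound (\ref{T2}) follow from that lemma. By (\ref{comp}) and (\ref{claim}), the diagonals of $M[\p(t)]$ and $\widetilde M$ differ by $O(\omega)$. Their lower parts differ by at most $C\omega(1+\tau)e^{C\omega(1+\tau)-\gamma\tau}\le C'\omega$. This gives the second bound in (\ref{T1}). \qed

{\bf 6. Scalar trains and the CTC.}

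In this section and the next we take $\|u(0)-u_\p\|=O(\epsilon r)$. This includes the usual initial condition $u(0)=u_\p$.

Let $\delta=\epsilon^{1/2}$ and $a_k=1+O(\delta)$. The entries of $M[\p]$ below the first subdiagonal are $O(\epsilon^{1/2})$. We take for $M(0)$ the tridiagonal part of $M[\p]$, so that $\omega=O(re^{-r/2})$. Then (\ref{KTc}) becomes
\begin{equation}\label{ctc}
\frac{d^2Q_k}{dt^2}=4\chi^2\Big(n_{k+1}^\dag n_k\,e^{Q_{k+1}-Q_k}-n_k^\dag n_{k-1}\,e^{Q_k-Q_{k-1}}\Big),
\end{equation}
where $n_k$ are the initial vectors. We draw three conclusions.

i)~For $P=1$ this is the CTC of \cite{GKUE,G}, and for the Manakov model it is the generalized CTC of \cite{GDM,GT}. Both give the positions and phases with error $O(re^{-r/2}(1+\tau))$. This holds on bounded intervals of $\tau$ on which the solution of the chain stays bounded, and for all $\tau\ge0$ if that solution is free.

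ii)~Let $M(0)$ be fixed with simple eigenvalues $\zeta_k$. Then the Zakharov--Shabat eigenvalues are $1+\epsilon^{1/2}\zeta_k+O(\epsilon r)$. This justifies the usual way of predicting the soliton velocities from the Lax matrix of the CTC.

iii)~The coupling constant is determined for every dispersion law. In the notation of \cite{G}, let $g_0=f(\lambda_0)/\lambda_0^2$ and $h_0=f(\lambda_0)-f(\bar\lambda_0)-(\lambda_0-\bar\lambda_0)f'(\lambda_0)$. At $\lambda_0=i/2$ we have $\chi=-ih_0$. Absorbing the initial phases and $ik\pi$ into $Q_k$ gives the CTC with constant $4h_0^2$. The value $4g_0h_0$ stated in \cite{G} agrees with this for the NLS equation, but has to be corrected in general. For $f=\lambda^4$ it equals $1/2$, while $4h_0^2=1$.

\medskip
{\bf 7. MNLS trains with orthogonal neighbours.}

Consider equidistant trains of equal solitons, $a_k=1$ and $\xi_{k+1}-\xi_k=r$, and let $\chi\ne0$.

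i)~Let $2\le m\le P$ and $m<N$. Suppose that any $m$ consecutive polarizations are mutually orthogonal. Then the right side of (\ref{ctc}) vanishes. Choose instead
$$\delta=2e^{-mr/(m+1)} .$$
Then $M[\p]_{k+d,k}=\epsilon^{(d-m)/(m+1)}n_{k+d}^\dag n_k$. We take for $M(0)$ the matrix whose only nonzero entries are $M_{k,k+1}=1$ and $M_{k+m,k}=n_{k+m}^\dag n_k$. The Theorem applies with
$$\omega=O\big(re^{-r/(m+1)}\big).$$
So the train follows (\ref{KTc}) with $m$ subdiagonals. For $m=2$ this is a three-field lattice of the kind studied in \cite{BM}. The intermediate subdiagonals start from zero and become of order one. By (\ref{T1}), the products $n_{k+1}^\dag n_k$ then reach the size $\epsilon^{(m-1)/(m+1)}$. This small change drives the leading-order motion, and it is lost when the products are frozen.

ii)~Conjugation by $\diag(e^{2\pi ik/(m+1)})$ shows that the spectrum of this $M(0)$ is invariant under rotation by $2\pi/(m+1)$. Also
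$$\tr M(0)^{m+1}=(m+1)\sum_kn_{k+m}^\dag n_k .$$
If the sum is nonzero, the eigenvalues $\zeta$ therefore do not lie on one line. The velocity belonging to an eigenvalue $\kappa$ is $-\re F(\kappa)/\re\kappa=-\delta\,\re\chi\zeta+o(\delta)$. So for fixed polarizations and large $r$ the velocities differ by amounts of order $\delta$, and the train is not a bound state. This applies to every periodic pattern $n_{k+m}=n_k$.

iii)~Take the Manakov model with $N=3$ and $n_1=n_3\perp n_2$. Then $M(0)$ is a cyclic permutation matrix, and
$$\Delta_1=\overline{\Delta_2}=\tfrac13\Big(e^{-i\tau}+2e^{i\tau/2}\cosh\frac{\sqrt3\,\tau}2\Big),\qquad \Delta_3=1,\qquad \tau=2e^{-2r/3}t .$$
These minors never vanish. By (\ref{minor}), the $dQ_k/d\tau$ converge to limits with real parts $\sqrt3/2$, $0$, $-\sqrt3/2$, and all their derivatives tend to zero. By (\ref{KTc}), the first and then the second subdiagonal tend to zero. So the solution is free, and for all $t\ge0$ and $k=1,2$,
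\begin{equation}
\xi_{k+1}(t)-\xi_k(t)=r+\ln|\Delta_1(\tau)|+O\big(re^{-r/3}(1+\tau)\big).
\end{equation}
The outer solitons leave with velocities $\mp\sqrt3\,e^{-2r/3}+O(re^{-r})$. According to (\ref{ctc}), all three would stay at rest.

iv)~Let $N>P$ and let the polarizations be arbitrary. Choose
$$\delta=2\max_{d\ge1,\,k}\big(\epsilon^d\,|n_{k+d}^\dag n_k|\big)^{1/(d+1)},\qquad M(0)=M[\p].$$
The largest entry of $M(0)_<$ then has modulus $1$. The Gram matrix of $n_1,\dots,n_{P+1}$ is singular, so one of its off-diagonal entries has modulus at least $1/P$. Hence
$$2P^{-1/2}\epsilon^{P/(P+1)}\le\delta\le2\epsilon^{1/2},\qquad \omega=O\big(re^{-r/(P+1)}\big).$$
The Theorem thus holds on a fixed interval $[0,T]$, uniformly over all polarizations.

The diagonal of $M$ cannot be constant on $[0,T]$, since (\ref{KTc}) would then force all subdiagonals to vanish. By compactness it varies by at least a fixed amount. So some $a_k$ changes by an amount of order $\delta$ within the time $T/\delta$. In this sense no choice of polarizations delays the interaction beyond times of order $e^{Pr/(P+1)}$. The trains in i) with $m=P$ attain this order.

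\medskip
{\bf 8. Conclusions.}

Adiabatic trains of the integrable focusing scalar and vector NLS hierarchies follow the full Kostant--Toda chain, with the error bounds (\ref{T1}) and (\ref{T2}). The dispersion law enters only through $\chi$. The polarizations decide how many subdiagonals of the Lax matrix are active and fix the time scale. The CTC is the case of one subdiagonal.

The proof relies on integrability, so it does not cover the perturbed and the non-integrable equations also discussed in \cite{G}. Outside the free regime the trajectories are controlled only on bounded intervals of $\tau$. Effects on the time scale $e^r$, such as the interaction of $N\le P$ mutually orthogonal equal solitons, are below the accuracy of the Theorem.

\end{document}
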